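\documentclass[journal,twocolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\Gopt{G_{\mathrm{opt}}}
\def\Grr{G_{\mathrm{RR}}}
\def\Umin{\text{U-min}}
\begin{document}

\title{Multi-user guesswork without a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An attacker must find $U$ of $V$ independently chosen strings by
testing one candidate for one user at a time. Christiansen, Duffy,
du Pin Calmon and M\'edard showed that the scaled logarithm of the
number of tests satisfies a Large Deviation Principle, with a rate
function that may fail to be convex. Their proof rests on the
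corresponding single-user theorem, whose proof combines the
G\"artner-Ellis theorem with two further arguments for the linear
part of the rate function.

We give a short proof of the multi-user theorem, for the same class
of sources, that uses neither the single-user theorem nor any general
theorem on large deviations. If $p(n)$ is the probability of the
$n^{\rm th}$ most likely string, the lower bound comes from locating
the maximum of $n^sp(n)$ for one suitably chosen $s$. This one
argument covers the whole rate function. An identity between events
then yields the multi-user formula directly.
\end{abstract}

\section{Introduction}

A password resists brute force search to the extent that many wrong
candidates are tried before the right one. When the attacker knows
the law of the password, the best order of search is by decreasing
probability. The position of the password in that order is its
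guesswork, a quantity first studied by Massey \cite{Massey94}.

Let $W_k$ be a random string of length $k$ over
$\A=\{0,\ldots,m-1\}$, with guesswork $G(W_k)$. For i.i.d.\
characters, Arikan \cite{Arikan96} expressed the growth rates of the
positive moments of $G(W_k)$ through R\'enyi entropy. Sources with
memory and negative moments were treated in
\cite{Malone04,Pfister04,Hanawal11}. Christiansen and Duffy
\cite{CD13} passed from moments to probabilities by proving a Large
Deviation Principle (LDP) for $\{k^{-1}\log G(W_k)\}$. A real sequence
$\{Z_k\}$ satisfies the LDP with a lower semi-continuous rate function
$I:\R\to[0,\infty]$ if, for every Borel set $B$,
\begin{align*}
-\inf_{B^\circ}I&\le\liminf_{k\to\infty}\frac1k\log P(Z_k\in B)\\
&\le\limsup_{k\to\infty}\frac1k\log P(Z_k\in B)\le-\inf_{\bar B}I.
\end{align*}
Logarithms are natural throughout.

Many systems are breached once some $U$ of their $V$ accounts are.
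Christiansen, Duffy, du Pin Calmon and M\'edard
\cite[Theorem 5]{CDCM} obtained the LDP, its rate function and the
growth rates of all moments in that setting. Our purpose is to prove
their theorem from first principles by a simpler route.

\section{Summary of contribution}

The existing proof is a chain of results, most of whose weight lies
in the single-user LDP. We replace the whole chain, as follows.

\begin{itemize}
\item The single-user lower bound in \cite{CD13} has three cases. One
uses Baldi's form of the G\"artner-Ellis theorem, and hence a change
of measure and exposed points. The second is a limiting argument from
the first, and the third is a proof by contradiction. Lemma
\ref{lem:key} replaces all three by one calculation with a maximum.
\item In \cite{CDCM}, the users are combined through an LDP in $\R^V$
and the contraction principle. This leaves a constrained minimization,
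whose solution is stated without details. Here the rate function is
read off from the identity \eqref{eq:event}.
\item The LDP and the moment formula follow together from one finite
covering, so Varadhan's Lemma is not invoked.
\end{itemize}

The proof for the quantity $\Gopt$ analyzed in \cite{CDCM} consists of
Lemmas \ref{lem:key} and \ref{lem:three} and the argument following
Theorem \ref{thm:main}. It needs only Markov's inequality, one-variable
calculus and the compactness of an interval. We also verify that every
asymptotically optimal strategy has the same rate function, a step
that \cite{CDCM} treats as immediate.

\section{Why moments are not enough, an example}

Let $m\ge2$ and let $W_k$ be uniform on $\A^k$. The $\alpha^{\rm th}$
moment of its guesswork has growth rate $\max(\alpha,-1)\log m$, and
the rate function is $\log m-x$ on $[0,\log m]$. A random integer that
equals $1$ with probability $m^{-k}$, and $m^k$ otherwise, has the same
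moment growth rates but never takes an intermediate value. No theorem
that looks only at those rates can therefore give the lower bound.

What distinguishes guesswork is that $p_k(n)=P(G(W_k)=n)$ is
non-increasing in $n$. A lower bound on $p_k$ at one rank holds at all
earlier ranks, so it suffices to find a single sufficiently likely
rank near or beyond $e^{kx}$. In this example $m^k$ will do. In general,
a maximizer of $n^sp_k(n)$ will do.

Section \ref{sec:brief} reviews earlier proofs and the ideas we take
from them. Section \ref{sec:strategy} describes strategies, and Section
\ref{sec:results} proves the theorem. Sections \ref{sec:mismatch} and
\ref{sec:ident} treat users with distinct and with identical
statistics, and Section \ref{sec:conc} concludes.

\section{An overview of earlier proofs}
\label{sec:brief}

Li \cite{Li} extends the single-user and multi-user LDPs to guessing
with side information, keeping the three cases of \cite{CD13} and the
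contraction argument of \cite{CDCM}. For i.i.d.\ characters there are
other routes to the single-user exponents. Beirami et al.\
\cite{Beirami} use tilted typical sets, and Girish, Motter and Telatar
\cite{Girish} give a short proof by the method of types. Both use the
product form of the source, which is not available here.

Several of our ingredients are borrowed. The harmonic sum estimate is
Arikan's device \cite{Arikan96}. Carrying a bound to earlier ranks by
monotonicity is the idea of the second case in \cite[Theorem 3]{CD13}.
The convergence of subgradients is standard convex analysis
\cite{Rockafellar}, and adding a penalty to force a maximum to exist
is familiar from barrier methods and variational principles
\cite{Ekeland}. A decomposition similar to \eqref{eq:event} is used in
\cite[Theorem 6]{CDCM} to estimate point probabilities once the LDP is
known. The final covering argument is the usual one
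\cite{Lewis95,Dembo98}. What we have not seen before is the derivation
of the lower bound from the maximizer of $n^sp_k(n)$, with a choice of
$s$ that removes the cases.

\section{Strategies and optimality}
\label{sec:strategy}

We use the model of \cite{CDCM}. Fix $1\le U\le V$. The users'
strings $W_k^{(1)},\ldots,W_k^{(V)}\in\A^k$ are independent, while the
characters within a string may be dependent. Let $G_k^{(v)}$ be the
guesswork of $W_k^{(v)}$, and put
\begin{align*}
\Gopt=\Umin\left(G_k^{(1)},\ldots,G_k^{(V)}\right),
\end{align*}
where $\Umin$ selects the $U^{\rm th}$ smallest entry.

A strategy $S$ orders the (user, string) pairs, for each $k$. The
attacker tests them in that order, skips users whose strings have been
found, and stops on finding $U$ strings. The number of tests is $G_S$.
The round-robin strategy tests, in round $n$, the $n^{\rm th}$ most
likely string of each remaining user, and makes $\Grr$ tests. We
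suppress $k$ in $\Gopt$, $G_S$ and $\Grr$, and write $X\preceq X'$ if
$P(X\le t)\ge P(X'\le t)$ for all $t$.

\begin{definition}[\cite{CDCM}]
\label{def:opt}
Call $S$ asymptotically optimal if there are random variables
$\Upsilon_k$, with $\Upsilon_k\preceq G_{S'}$ for every strategy $S'$,
such that $\{k^{-1}\log G_S\}$ and $\{k^{-1}\log\Upsilon_k\}$ satisfy
the LDP with a common rate function.
\end{definition}

The next comparison is from \cite{CDCM}. We include its proof.

\begin{lemma}
\label{lem:compare}
For every $S$, $\Gopt\preceq G_S$. Moreover,
$\Gopt\le\Grr\le V\Gopt$.
\end{lemma}
\begin{IEEEproof}
Let $N_v$ be the rank of $W_k^{(v)}$ in the order that $S$ induces on
user $v$'s candidates. Finding that string takes $N_v$ tests of user
$v$, so $G_S\ge\Umin(N_1,\ldots,N_V)$. No $n$ strings carry more
probability than the $n$ most likely ones, so $G_k^{(v)}\preceq N_v$.
The first claim follows because the users are independent and $\Umin$
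is non-decreasing in each entry. Round-robin stops during round
$\Gopt$, and each round has between $1$ and $V$ tests.
\end{IEEEproof}

\section{Asymptotic performance}
\label{sec:results}

The specific R\'enyi entropy of user $v$ is
\begin{align*}
R^{(v)}(\beta)=\lim_{k\to\infty}\frac{1}{k(1-\beta)}
\log\sum_{w\in\A^k}P(W_k^{(v)}=w)^\beta
\end{align*}
for $\beta\ne1$. Its limits at $1$ and $\infty$ are the specific
Shannon entropy $h_v=R^{(v)}(1)$ and min-entropy $R^{(v)}(\infty)$.
The hypothesis of \cite[Theorem 5]{CDCM} is the following, together
with continuity of the derivative, which we do not use.

\begin{assumption}
\label{ass}
For each $v$, $R^{(v)}$ exists and is differentiable on $(0,\infty)$,
and
\begin{align}
\Lambda_v(\alpha)&:=\lim_{k\to\infty}\frac1k
\log E\left((G_k^{(v)})^\alpha\right)\nonumber\\
&=\begin{cases}
\alpha R^{(v)}(1/(1+\alpha))&\text{if }\alpha>-1,\\
-R^{(v)}(\infty)&\text{if }\alpha\le-1.
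\end{cases}
\label{eq:scgf}
\end{align}
\end{assumption}

This is assumed from now on. Each $\Lambda_v$ is convex, as a limit of
convex functions, and is differentiable on $(-1,\infty)$ with
$\Lambda_v(0)=0$ and $\Lambda_v'(0)=h_v$. Hence
$\Lambda_v(\alpha)\ge\alpha h_v$ for all $\alpha$, and
\begin{align*}
\Lambda_v^*(x)=\sup_{\alpha\in\R}(\alpha x-\Lambda_v(\alpha))
\end{align*}
is non-negative and vanishes exactly at $h_v$. Define
\begin{align*}
\delta_v(x)=\Lambda_v^*(\min(x,h_v)),\quad
\gamma_v(x)=\Lambda_v^*(\max(x,h_v)).
\end{align*}
These agree with $\Lambda_v^*$ to the left and to the right of $h_v$,
respectively, and are zero on the other side. Finally, let
$X_k^{(v)}=k^{-1}\log G_k^{(v)}\in[0,\log m]$.

The next two lemmas concern one user, so we drop the index $v$. The
first contains the main idea.

\begin{lemma}
\label{lem:key}
If $\Lambda^*(x)<\infty$ and $\epsilon>0$, then
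\begin{align*}
\liminf_{k\to\infty}\frac1k\log P(|X_k-x|<2\epsilon)
\ge-\Lambda^*(x)-2\epsilon.
\end{align*}
\end{lemma}
\begin{IEEEproof}
As $\Lambda$ is constant on $(-\infty,-1]$, finiteness of
$\Lambda^*(x)$ forces $x\ge0$. Let $p_k(n)=P(G_k=n)$ and, for $s>0$,
let $M_k(s)=\max_{1\le n\le m^k}n^sp_k(n)$. Then
\begin{align*}
\frac{M_k(s)}{1+s}\le\sum_{n=1}^{m^k}n^{s-1}p_k(n)
\le(1+k\log m)M_k(s).
\end{align*}
The right inequality is the bound on the harmonic sum. The left holds
because $p_k$ is non-increasing and
$\sum_{j\le n}j^{s-1}\ge n^{-1}\sum_{j\le n}j^s\ge n^s/(1+s)$. Thus
\begin{align*}
L_k(s):=k^{-1}\log M_k(s)\to L(s):=\Lambda(s-1).
\end{align*}

We first choose $s$. Since $sx-L(s)\le x+\Lambda^*(x)$, the
differentiable function
\begin{align*}
s\mapsto sx-L(s)-\epsilon(s-\log s)
\end{align*}
tends to $-\infty$ at both ends of $(0,\infty)$. Fix a point $s$ where
it is maximal. There $y:=L'(s)=x-\epsilon+\epsilon/s$, so
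\begin{align}
y>x-\epsilon\quad\text{and}\quad
sy-L(s)\le x+\Lambda^*(x)+\epsilon.
\label{eq:choice}
\end{align}

Let $n_k$ attain $M_k(s)$ and put $y_k=k^{-1}\log n_k$. Using $n_k$ as
a candidate in $M_k(t)$ gives
\begin{align*}
L_k(t)\ge L_k(s)+(t-s)y_k\quad\text{for all }t>0.
\end{align*}
Every limit point of the bounded sequence $\{y_k\}$ is therefore the
slope of a supporting line to $L$ at $s$, and so equals $y$. Hence
$y_k\to y$ and
\begin{align}
k^{-1}\log p_k(n_k)=L_k(s)-sy_k\to L(s)-sy.
\label{eq:point}
\end{align}

Put $r_k=\lceil e^{k(x-\epsilon)}\rceil\le2e^{kx}$. For large $k$ we
have $r_k\le n_k$, because $y>x-\epsilon$. There are at least $r_k/2$
integers $n$ in $[r_k/2,r_k]$. For large $k$, each has
$p_k(n)\ge p_k(n_k)$ and $|k^{-1}\log n-x|<2\epsilon$. So
\begin{align*}
P(|X_k-x|<2\epsilon)\ge\tfrac12e^{k(x-\epsilon)}p_k(n_k),
\end{align*}
and \eqref{eq:choice} and \eqref{eq:point} complete the proof.
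\end{IEEEproof}

Say that events $E_k(\epsilon)$, increasing in $\epsilon$, have
\emph{exponent} $c\in[0,\infty]$ if the lower and upper limits in $k$
of $k^{-1}\log P(E_k(\epsilon))$ both tend to $-c$ as
$\epsilon\downarrow0$. Exponents add under finite intersections of
independent events. The exponent of a finite union is the least of the
exponents, since the probability of a union lies between the largest
of the individual probabilities and their sum.

\begin{lemma}
\label{lem:three}
For every $x\in\R$, the events
\begin{align*}
\{|X_k-x|<\epsilon\},\quad\{X_k<x+\epsilon\},\quad\{X_k>x-\epsilon\}
\end{align*}
have exponents $\Lambda^*(x)$, $\delta(x)$ and $\gamma(x)$,
respectively.
\end{lemma}
\begin{IEEEproof}
Lemma \ref{lem:key} gives the lower bound on the probability of the
first event. The second and third events contain the first with $x$
replaced by $\min(x,h)$ and $\max(x,h)$, respectively, which gives
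their lower bounds.

The inequality $\alpha X_k\ge\alpha x-|\alpha|\epsilon$ holds on the
first event for all $\alpha$, on the second for $\alpha\le0$, and on
the third for $\alpha\ge0$. In each case Markov's inequality bounds the
probability by
\begin{align*}
\exp\left(-k(\alpha x-\Lambda(\alpha)-|\alpha|\epsilon)+o(k)\right).
\end{align*}
Let $\epsilon\downarrow0$ and optimize over the permitted $\alpha$.
Because $\alpha x-\Lambda(\alpha)\le\alpha(x-h)$, the three suprema are
$\Lambda^*(x)$, $\delta(x)$ and $\gamma(x)$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem 5]{CDCM}}]
\label{thm:main}
Under Assumption \ref{ass}, $Y_k=k^{-1}\log\Gopt$ satisfies the LDP
with rate function
\begin{align}
I(x)=\min\left(\Lambda_{v_1}^*(x)+\sum_{i=2}^U\delta_{v_i}(x)
+\!\!\sum_{i=U+1}^V\!\!\gamma_{v_i}(x)\right),
\label{eq:I}
\end{align}
the minimum being over permutations $(v_1,\ldots,v_V)$ of the users.
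The function $I$ is lower semi-continuous with compact level sets, and
for every $\alpha\in\R$
\begin{align}
\lim_{k\to\infty}\frac1k\log E(\Gopt^\alpha)
=\sup_{x\in[0,\log m]}(\alpha x-I(x)).
\label{eq:moments}
\end{align}
Every asymptotically optimal strategy has rate function $I$, and $I$
need not be convex.
\end{theorem}
\begin{IEEEproof}
As $Y_k=\Umin(X_k^{(1)},\ldots,X_k^{(V)})$, we have
\begin{align}
\{|Y_k-x|<\epsilon\}
&=\bigcup_{(v_1,\ldots,v_V)}\Big(\{|X_k^{(v_1)}-x|<\epsilon\}
\nonumber\\
&\qquad\cap\bigcap_{i=2}^U\{X_k^{(v_i)}<x+\epsilon\}\nonumber\\
&\qquad\cap\bigcap_{i=U+1}^V\{X_k^{(v_i)}>x-\epsilon\}\Big).
\label{eq:event}
\end{align}
Indeed, sorting the users shows that the left side is contained in the
right. On the right, at least $U$ values are below $x+\epsilon$ and at
least $V-U+1$ are above $x-\epsilon$, which gives the converse. By
independence and Lemma \ref{lem:three}, the events
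$\{|Y_k-x|<\epsilon\}$ have exponent $I(x)$.

In particular $I=\infty$ off $[0,\log m]$. Each $\Lambda_v^*$ is a
supremum of affine functions, so $\Lambda_v^*$, $\delta_v$, $\gamma_v$
and $I$ are lower semi-continuous. The level sets of $I$ are thus
compact.

Fix $\alpha\in\R$ and a Borel set $B$, and write $f(x)=\alpha x-I(x)$
and $Q_k(B)=E(e^{k\alpha Y_k};Y_k\in B)$. We claim that
\begin{align}
\sup_{B^\circ}f&\le\liminf_{k\to\infty}\frac1k\log Q_k(B)\nonumber\\
&\le\limsup_{k\to\infty}\frac1k\log Q_k(B)\le\sup_{\bar B}f.
\label{eq:cover}
\end{align}
On $\{|Y_k-x|<\epsilon\}$, $\alpha Y_k$ is within $|\alpha|\epsilon$ of
$\alpha x$. So the lower and upper limits of
$k^{-1}\log Q_k((x-\epsilon,x+\epsilon))$ tend to $f(x)$ as
$\epsilon\downarrow0$. Taking $x\in B^\circ$ gives the first
inequality. For the last, let $c>\sup_{\bar B}f$ be real. Each point of
$\bar B\cap[0,\log m]$ lies in an open interval whose $Q_k$-mass is at
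most $e^{kc}$ for large $k$, and finitely many of these intervals cover
that compact set. This proves \eqref{eq:cover}. The case $\alpha=0$ is
the LDP, and the case $B=\R$ is \eqref{eq:moments}.

The two assertions in the last sentence of the theorem are proved in
Proposition \ref{prop:strategies} and Section \ref{sec:mismatch}.
\end{IEEEproof}

Any uniformly bounded sequence within $k^{-1}\log V$ of $Y_k$ has the
same exponents on shrinking intervals, and so the same LDP. By Lemma
\ref{lem:compare} this applies to $\Grr$ and to $V\Gopt$. Round-robin
is therefore asymptotically optimal, with $\Upsilon_k=\Gopt$.

Definition \ref{def:opt} also permits other choices of $\Upsilon_k$.
To handle them we use the well-known fact that strictly monotone tail
exponents determine a rate function (compare
\cite[Lemma 4.4]{HuangLiu}), and prove the form we need.

\begin{proposition}
\label{prop:strategies}
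If $S$ is asymptotically optimal with rate function $J$, then $J=I$.
\end{proposition}
\begin{IEEEproof}
Since $1\le G_S\le Vm^k$, $J$ is infinite off a bounded interval and so
has compact level sets. For $F\in\{I,J\}$ put
$F_-(x)=\min_{y\le x}F(y)$ and $F_+(x)=\min_{y\ge x}F(y)$. If $\{Z_k\}$
satisfies the LDP with rate function $F$, these are the exponents of
$\{Z_k<x+\epsilon\}$ and $\{Z_k>x-\epsilon\}$. The comparisons
$\Gopt\preceq G_S$ and $\Upsilon_k\preceq\Grr\le V\Gopt$ therefore give
$J_\pm=I_\pm$. Also, $Y_k<x+\epsilon$ exactly when some $U$ users have
$X_k^{(v)}<x+\epsilon$, and similarly for the upper tail. By Lemma
\ref{lem:three},
\begin{align*}
I_-=\min_{|A|=U}\sum_{v\in A}\delta_v,\qquad
I_+=\min_{|A|=V-U+1}\sum_{v\in A}\gamma_v.
\end{align*}

Let $h=\Umin(h_1,\ldots,h_V)$ and $x\le h$. If $I_-(x)=\infty$, then
$I(x)=J(x)=\infty$. Otherwise, let $y<x$. All the $\delta_v$ are
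non-increasing, and every set of $U$ users contains one with
$h_v\ge x$. For that user, either $\delta_v(y)=\infty$ or
$\delta_v(y)>\delta_v(x)$, since $\Lambda_v^*$ is convex and vanishes
only at $h_v$. Hence $I_-(y)>I_-(x)$. The minima defining $I_-(x)$ and
$J_-(x)$ can thus be attained only at $x$, so $I(x)=I_-(x)=J(x)$. For
$x\ge h$ argue in the same way with $I_+$, noting that every set of
$V-U+1$ users contains one with $h_v\le x$.
\end{IEEEproof}

\section{An example with distinct statistics}
\label{sec:mismatch}

The following variant of the example in \cite{CDCM} can be checked by
hand. Take $U=1$, $V=2$ and $m=3$, with i.i.d.\ characters of law
$(1/2,1/2,0)$ for user 1 and $(2/3,1/6,1/6)$ for user 2. For i.i.d.\
characters, $R^{(v)}$ is the R\'enyi entropy of one character, which is
smooth, and \eqref{eq:scgf} holds \cite{Arikan96,Pfister04,CD13}.

Here $h_1=\log2<\log3-\frac13\log2=h_2$, so on $[0,\log2]$ equation
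\eqref{eq:I} reads
\begin{align*}
I(x)=\min(\log2-x,\Lambda_2^*(x)).
\end{align*}
Now $\Lambda_2^*(0)=R^{(2)}(\infty)=\log(3/2)$, so $I(0)<\log2$, while
$I(\log2)=0$. The chord of $I$ over $[0,\log2]$ thus lies strictly
below the line $\log2-x$ for $x<\log2$. But $\Lambda_2^*$ is lower
semi-continuous and positive at $\log2$, so $I$ coincides with that
line just to the left of $\log2$. Hence $I$ is not convex.

\section{Identical statistics}
\label{sec:ident}

The formula of \cite{CDCM} for the average guesswork of identical users
follows at once.

\begin{corollary}
Suppose that $R^{(v)}=R$, and hence $\Lambda_v=\Lambda$, for all $v$.
Put $c=V-U+1$. Then $I=U\Lambda^*$ on $(-\infty,R(1)]$,
$I=c\Lambda^*$ on $[R(1),\infty)$, and
\begin{align*}
\lim_{k\to\infty}\frac1k\log E(\Gopt)=R\left(\frac{c}{c+1}\right).
\end{align*}
\end{corollary}
\begin{IEEEproof}
The form of $I$ is immediate from \eqref{eq:I}. On $(-\infty,R(1)]$,
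both $x-I(x)$ and $x-c\Lambda^*(x)$ are largest at $R(1)$. So for
$\alpha=1$ the right side of \eqref{eq:moments} is
$c\sup_x(x/c-\Lambda^*(x))$. By \eqref{eq:moments} with $U=V=1$, this
equals $c\Lambda(1/c)=R(c/(c+1))$.
\end{IEEEproof}

\section{Discussion}
\label{sec:conc}

In a general large deviation problem, a tilted measure is needed to
find a region that carries enough probability. For guesswork one rank
is enough, because the candidates are already sorted. That rank is
found by maximizing $n^sp_k(n)$, and differentiability of the specific
R\'enyi entropy determines where it lies.

The initial linear part of $\Lambda^*$ corresponds to $s\downarrow0$,
and the right end of its domain may require $s\to\infty$. The penalty
$\epsilon(s-\log s)$ keeps $s$ away from both extremes at an
arbitrarily small cost, which is why neither needs separate treatment.
Taking $U=V=1$, the argument also proves the single-user LDP on which
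the earlier multi-user proof depended.

\end{document}
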